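\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4wide}
\usepackage{hyperref}
\theoremstyle{definition}
\numberwithin{equation}{section}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{rem}[equation]{Remark}
\newcommand{\U}{\mathbf{U}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\up}{\mathrm{up}}
\newcommand{\Gup}{G^{\mathrm{up}}}
\newcommand{\Glow}{G^{\mathrm{low}}}
\newcommand{\Bup}{B^{\mathrm{up}}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\tw}{\widetilde{w}}
\newcommand{\eit}[1]{\widetilde{e}_{#1}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\br}[1]{\langle #1\rangle}

\title[Extremal vectors and the dual canonical basis]
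{Extremal vectors and the dual canonical basis of a quantum unipotent subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Kimura showed, for every symmetrizable Kac-Moody Lie algebra, that the quantum unipotent subgroup $\mathcal{O}_q[N(w)]$ is spanned by a part of the dual canonical basis, that this part contains the monomials in the quantum flag minors up to powers of $q$, and that it factorizes over the $q$-center.
We give a short proof of all three results.
They follow from one formula for the action of the canonical basis on an extremal vector, which we obtain from a computation for $\mathfrak{sl}_2$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{The quantum unipotent subgroup and the basis $\mathbf{B}^{\up}$}
Let $\U^-$ be the negative half of the quantized enveloping algebra of a symmetrizable Kac-Moody Lie algebra $\g$, and $\mathbf{B}^{\up}$ its dual canonical basis.
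A reduced expression of a Weyl group element $w$ gives Poincar\'e-Birkhoff-Witt (PBW) monomials in $\U^-$.
Their span is the \emph{quantum unipotent subgroup} $\mathcal{O}_q[N(w)]$.
As a first step towards a quantum cluster structure on it, Kimura \cite[\S 1.4]{Kim} proved the following results, which Caldero \cite{Cal:adapted, Cal:qflag} had obtained in type ADE.
\begin{enumerate}
\item A subset of $\mathbf{B}^{\up}$ is a basis of $\mathcal{O}_q[N(w)]$, and also of its integral form.
(See Theorem~\ref{theo:basis}.)
\item The quantum flag minors of the reduced expression $q$-commute, and every monomial in them lies in $q^{\Z}\mathbf{B}^{\up}$.
(See Theorem~\ref{theo:seed}.)
\item The minors $\Delta_{w\varpi_i}$ generate the $q$-center.
Up to a power of $q$, each basis element in (1) is an interval-free one times a monomial in these minors.
(See Theorems~\ref{theo:factor} and~\ref{theo:center}.)
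\end{enumerate}
The purpose of this paper is to prove (1)--(3), in the same generality, by a simpler method.

\subsection{Earlier proofs}
In \cite{Kim}, statement (1) rests on the compatibility of the braid group action with the canonical basis \cite[Theorem 1.2]{Lus:braid}, an integral Levendorskii-Soibelman formula, and a Kazhdan-Lusztig type construction.
Statements (2) and (3) need a second set of tools: an embedding into the quantum closed unipotent cell, obtained from the theory of Demazure crystals, the quasi $\mathcal{R}$-matrix, and estimates for string data of products.

Berenstein and Greenstein \cite{BG} gave a more elementary proof of (1).
They also construct a basis from a straightening law and Lusztig's lemma, and they prove that the braid group symmetries are compatible with $\mathbf{B}^{\up}$ in order to identify it.
Statement (2) is a special case of the much deeper theorem that all quantum cluster monomials lie in $\mathbf{B}^{\up}$ up to powers of $q$ \cite{KKKO, Qin}.

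\subsection{Extremal vectors}
We use none of these results.
Let $u_{w\lambda}$ be the extremal vector of weight $w\lambda$ in the integrable module $V(\lambda)$, and let $\top$ be the anti-involution exchanging $e_i$ and $f_i$.
The map $\psi_\lambda(x)=x^\top u_{w\lambda}$ sends a PBW monomial to
\[
(e_{i_1}^{(c_1)}\tau_{i_1})\cdots(e_{i_l}^{(c_l)}\tau_{i_l})\,u_\lambda ,
\]
where the $\tau_i$ are Lusztig's symmetries of $V(\lambda)$.
The point is that $e_i^{(n)}\tau_i$ preserves the crystal lattice, although $e_i^{(n)}$ does not, and that it acts on the crystal in an obvious way (Lemma~\ref{lem:rankone}).
This determines the adjoint of $\psi_\lambda$ on the dual canonical basis of $V(\lambda)$ (Theorem~\ref{theo:key}).
Taking the union over $\lambda$ gives (1).
Comparing the highest weights $\mu$ and $\lambda+\mu$ gives the product formula behind (2) and (3).

Our inputs are the basic properties of canonical bases and of the braid group action.
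They include the fact that PBW monomials define elements of $\sB(\infty)$, which is already needed to state the results of \cite{Kim}; see also Remark~\ref{rem:sign}.

\subsection{Related results}
The description of $\mathcal{O}_q[N(w)]$ by matrix coefficients at $u_{w\lambda}$ goes back to De Concini-Procesi \cite{DP} and Yakimov \cite{Yak:inv}.
Kashiwara proved that a canonical basis element sends an extremal vector to a canonical basis element or to zero (\cite[\S 4]{Kas:Demazure}, \cite[\S 8.2]{Kas:modified}).
The work closest to ours is that of Kimura and Oya \cite[\S 3]{KO}, who, with (1) already available, describe the crystal of $\mathcal{O}_q[N(w)]$ as a union of Demazure crystals.
Thus Lemma~\ref{lem:kernel}, and Theorem~\ref{theo:key} without its labels, are known statements.
The labels express a relation between string data and Lusztig data of the kind found by Morier-Genoud \cite{MG} and Baumann-Gaussent-Kamnitzer \cite{BGK}.
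None of these results is assumed here.
Our contribution is the direct proof of Theorem~\ref{theo:key} and the deduction of (1)--(3) from it.

Section~\ref{sec:pre} lists the facts that we quote.
Section~\ref{sec:unip} contains the proof of (1), and Section~\ref{sec:minor} the proofs of (2) and (3).

\section{Preliminaries: Canonical bases and braid group symmetries}\label{sec:pre}
\subsection{The algebra $\U_q(\g)$}
\subsubsection{}
We keep the conventions of \cite{Kim}.
The simple roots, simple coroots and fundamental weights are $\alpha_i$, $h_i$, $\varpi_i$ $(i\in I)$, and $P_+$ is the set of dominant integral weights.
The invariant form on $\mathfrak{h}^*$ satisfies $(\alpha_i,\alpha_i)\in 2\Z_{>0}$, and $q_i=q^{(\alpha_i,\alpha_i)/2}$.
The $\Q(q)$-algebra $\U=\U_q(\g)$ has generators $e_i,f_i,q^h$, and $\U^+$, $\U^-$ are generated by the $e_i$ and by the $f_i$ respectively.
For $\xi$ in the root lattice, $t_\xi$ is the element $q^h$ which acts on the weight $\mu$ by $q^{(\xi,\mu)}$, and $t_i=t_{\alpha_i}$.
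We put $\A=\Q[q^{\pm1}]$, and write $\A_0$, $\A_\infty$ for the rings of rational functions regular at $q=0$, $q=\infty$.
The notation $x\simeq y$ means $x\in q^{\Z}y$.

The bar involution fixes $e_i,f_i$ and inverts $q$ and $q^h$.
The $\Q(q)$-linear anti-involution $*$ fixes $e_i,f_i$ and inverts $q^h$.
The $\Q(q)$-linear anti-involution $\top$ (called $\varphi$ in \cite{Kim}) exchanges $e_i$ with $f_i$ and fixes $q^h$.
It commutes with the bar involution.

\subsubsection{}
Give $\U^-\otimes\U^-$ the product $(x\otimes y)(x'\otimes y')=q^{-(\wt y,\wt x')}xx'\otimes yy'$, and let $r\colon\U^-\to\U^-\otimes\U^-$ be the algebra map with $r(f_i)=f_i\otimes1+1\otimes f_i$.
Kashiwara's form on $\U^-$ is the nondegenerate symmetric bilinear form with
\[
(1,1)=1,\qquad (f_i,f_j)=\delta_{ij},\qquad (yy',x)=(y\otimes y',r(x)).
\]
Different weight spaces are orthogonal.
The adjoint $r_i$ of right multiplication by $f_i$ satisfies
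\begin{equation}\label{eq:leibniz}
r_i(xy)=q^{(\wt y,\alpha_i)}r_i(x)y+x\,r_i(y).
\end{equation}

\subsection{Canonical bases}
The facts in this subsection are from \cite{Kas:crystal}, and from \cite[Theorem 2.1.1]{Kas:Demazure} for the involution $*$.

\subsubsection{}\label{sec:Binfty}
Let $(\sL(\infty),\sB(\infty))$ be the crystal basis of $\U^-$, with highest element $u_\infty$.
We write $\eit{i}^{\max}b=\eit{i}^{\,\varepsilon_i(b)}b$ and $\varphi_i(b)=\varepsilon_i(b)+\br{h_i,\wt b}$.
The form takes values in $\A_0$ on $\sL(\infty)$, and $\sB(\infty)$ is orthonormal at $q=0$.
In particular $(x,x)\neq0$ for $x\neq0$, so that $\U^-=M\oplus M^\perp$ for every graded subspace $M$.

The canonical basis $\{\Glow(b)\}_{b\in\sB(\infty)}$ is bar-invariant.
It is an $\A_0$-basis of $\sL(\infty)$ lifting $\sB(\infty)$, and an $\A$-basis of the $\A$-algebra $\U^-_\A$ generated by the divided powers $f_i^{(n)}$.
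Its dual basis is $\mathbf{B}^{\up}=\{\Gup(b)\}$, and the dual bar involution $\sigma$ is the bar-semilinear map fixing $\mathbf{B}^{\up}$ pointwise.
Hence $\mathbf{B}^{\up}$ is a basis of each of
\begin{equation}\label{eq:triple}
\sL(\infty),\qquad \sigma(\sL(\infty)),\qquad \U^{-,\up}_\A:=\{x;\ (x,\U^-_\A)\subset\A\}
\end{equation}
over $\A_0$, $\A_\infty$, $\A$ respectively.
A triple of lattices with such a common basis is called \emph{balanced}.
The involution $*$ preserves $\sL(\infty)$ and $\sB(\infty)$, and $*\Gup(b)=\Gup(*b)$.

\subsubsection{}\label{sec:Vlambda}
For $\lambda\in P_+$, let $V(\lambda)$ be the irreducible integrable module with highest weight vector $u_\lambda$, and let $(\sL(\lambda),\sB(\lambda))$ be its lower crystal basis.
If $0\neq x\in\U^-$, then $xu_\lambda\neq0$ for some $\lambda$.

We identify $\sB(\lambda)$ with $\{b\in\sB(\infty);\ \Glow(b)u_\lambda\neq0\}$.
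This identification respects $\eit{i}$ and $\varepsilon_i$.
\emph{The symbols $\wt b$ and $\varphi_i(b)$ always refer to $\sB(\infty)$.}
Thus the number of elements below $b$ in its $i$-string in $\sB(\lambda)$ is $\varphi_i(b)+\br{h_i,\lambda}$.
For each $i$, the set $\sB(\lambda)$ lifts to an $\A_0$-basis of $\sL(\lambda)$ which is a union of strings
\begin{equation}\label{eq:string}
u,\ f_iu,\ \dots,\ f_i^{(m)}u\qquad(e_iu=0,\ m=\br{h_i,\wt u}).
\end{equation}

The vectors $\Glow_\lambda(b)=\Glow(b)u_\lambda$ $(b\in\sB(\lambda))$ also form an $\A_0$-basis of $\sL(\lambda)$ lifting $\sB(\lambda)$.
They are fixed by the involution $\overline{xu_\lambda}=\overline{x}u_\lambda$ $(x\in\U)$.
They form an $\A$-basis of $V(\lambda)_\A=\U^-_\A u_\lambda$, which is stable under all $e_i^{(n)}$.
Let $\{\Gup_\lambda(b)\}$ be the dual basis for the nondegenerate symmetric form on $V(\lambda)$ with $(u_\lambda,u_\lambda)=1$ and $(xv,v')=(v,x^\top v')$.

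\subsection{Braid group symmetries}
\subsubsection{}
For $e=\pm1$, Lusztig's automorphism $T'_{i,e}$ of $\U$ \cite[37.1.3]{Lus:intro} is given by $q^h\mapsto q^{s_ih}$, $e_i\mapsto-t_i^ef_i$, $f_i\mapsto-e_it_i^{-e}$ and, for $j\neq i$,
\[
e_j\mapsto\sum_{a+b=-\br{h_i,\alpha_j}}(-1)^aq_i^{ea}e_i^{(a)}e_je_i^{(b)},\qquad
f_j\mapsto\sum_{a+b=-\br{h_i,\alpha_j}}(-1)^aq_i^{-ea}f_i^{(b)}f_jf_i^{(a)}.
\]
As in \cite{Kim}, we put $T_i=(T'_{i,-1})^{-1}$.
Then $*\circ T_i\circ *=T_i^{-1}$ by \cite[37.2.4]{Lus:intro}.

\begin{prop}[{\cite[40.1.3, 38.1, 38.2.1]{Lus:intro}}]\label{prop:braid}
(1) If $(j_1,\dots,j_k)$ is reduced and $e=\pm1$, then $T_{j_1}^e\cdots T_{j_{k-1}}^e$ sends $e_{j_k}$ into $\U^+$ and $f_{j_k}$ into $\U^-$.

(2) The subalgebra $K_i:=\operatorname{Ker}r_i$ equals $\U^-\cap T_i^{-1}\U^-$, and $\U^-=\bigoplus_{n\geq0}K_if_i^{(n)}$ is free over $K_i$ on the $f_i^{(n)}$.

(3) On each weight space of $K_i$, the map $T_i$ preserves the form up to a nonzero scalar.
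\end{prop}

Since $r_i$ is left $K_i$-linear by \eqref{eq:leibniz}, adjunction gives
\begin{equation}\label{eq:orth}
(xf_i^{(m)},yf_i^{(n)})=\delta_{mn}\,(x,y)\,(f_i^{(n)},f_i^{(n)})\qquad(x,y\in K_i).
\end{equation}

\subsubsection{}
Let $\tau_i$ be the invertible operator on $V(\lambda)$ which acts on any string \eqref{eq:string} by
\begin{equation}\label{eq:tau}
\tau_i(f_i^{(k)}u)=(-1)^kq_i^{k(m-k+1)}f_i^{(m-k)}u.
\end{equation}
This is the operator $T'_{i,1}$ of \cite[5.2.2]{Lus:intro}, and $\tau_i(xv)=T'_{i,1}(x)\tau_i(v)$ by \cite[37.1.2]{Lus:intro}.
On generators one sees that $T'_{i,1}\circ\top=\top\circ T'_{i,-1}$.
Therefore
\begin{equation}\label{eq:intertwine}
(T_i^{-1}x)^\top\,\tau_i=\tau_i\,x^\top\qquad(x\in\U).
\end{equation}

\subsubsection{}
From now on $\tw=(i_1,\dots,i_l)$ is a reduced expression of $w$.
If $l>0$, we put $\tw'=(i_2,\dots,i_l)$ and $w'=s_{i_1}w$.
The \emph{extremal vector} is defined recursively by $u_{w\lambda}=f_{i_1}^{(m)}u_{w'\lambda}$, where $m=\br{h_{i_1},w'\lambda}$.
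It is bar-invariant and lies in $V(\lambda)_\A$.
Since $e_{i_1}u_{w'\lambda}=0$, we have $u_{w\lambda}=\tau_{i_1}u_{w'\lambda}$.

For $\bc=(c_1,\bc')\in\Z_{\geq0}^l$, the \emph{PBW monomials} are
\begin{equation}\label{eq:PBW}
F_{-1}(\bc,\tw)=T_{i_1}^{-1}\bigl(F_{-1}(\bc',\tw')\bigr)f_{i_1}^{(c_1)},\qquad F_{+1}(\bc,\tw)=*F_{-1}(\bc,\tw),
\end{equation}
with the value $1$ for $l=0$.
They lie in $\U^-$ by Proposition~\ref{prop:braid}(1).
The span of the $F_e(\bc,\tw)$ is the quantum unipotent subgroup $\U^-(w,e)$.

\begin{prop}[{\cite[Theorem 4.1.2]{Saito}, \cite[Proposition 8.2]{Lus:braid}}]\label{prop:label}
For fixed $e$ and $\tw$, the $F_e(\bc,\tw)$ lie in $\sL(\infty)$, and their classes $b_e(\bc,\tw)$ modulo $q\sL(\infty)$ are distinct elements of $\sB(\infty)$.
\end{prop}

The set of these classes is denoted by $\sB(w,e)$.
As $*$ exchanges the two values of $e$, we work with $e=-1$ and abbreviate
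\[
\U^-(w)=\U^-(w,-1),\qquad F(\bc)=F_{-1}(\bc,\tw),\qquad \Bup(\bc)=\Gup(b_{-1}(\bc,\tw)).
\]

\section{Extremal vectors and the dual canonical basis}\label{sec:unip}
\subsection{The map $\psi_\lambda$}
\subsubsection{}
For $\lambda\in P_+$, define
\[
\psi_\lambda=\psi^w_\lambda\colon\U^-\to V(\lambda),\qquad x\mapsto x^\top u_{w\lambda}.
\]
It sends the weight $\xi$ to the weight $w\lambda-\xi$.
Weight spaces are finite-dimensional, so there is an adjoint $\psi_\lambda^*\colon V(\lambda)\to\U^-$.
By \eqref{eq:intertwine}, for $i=i_1$ and $x\in T_iK_i$ we have
\begin{equation}\label{eq:rec}
\psi^w_\lambda\bigl(T_i^{-1}(x)f_i^{(n)}\bigr)=e_i^{(n)}\tau_i\,\psi^{w'}_\lambda(x).
\end{equation}
In particular,
\begin{equation}\label{eq:psiF}
\psi_\lambda(F(\bc))=(e_{i_1}^{(c_1)}\tau_{i_1})\cdots(e_{i_l}^{(c_l)}\tau_{i_l})\,u_\lambda.
\end{equation}

\subsubsection{}
The images of the adjoints fill up the quantum unipotent subgroup.

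\begin{lem}\label{lem:kernel}
We have $\U^-(w)=\sum_{\lambda\in P_+}\psi_\lambda^*(V(\lambda))$.
\end{lem}
\begin{proof}
The inclusion $\supset$ says that $\psi_\lambda$ kills every homogeneous $x\in\U^-(w)^\perp$.
We prove this by induction on $l$.
If $l=0$, then $x$ has no constant term, so $x^\top u_\lambda=0$.
If $l>0$, put $i=i_1$ and write $x=\sum_nT_i^{-1}(x_n)f_i^{(n)}$ with homogeneous $x_n\in T_iK_i$.
By \eqref{eq:orth} and Proposition~\ref{prop:braid}(3), $(x,F(n,\bc'))$ is a nonzero multiple of $(x_n,F_{-1}(\bc',\tw'))$.
Hence every $x_n$ is orthogonal to $\U^-(w')$, and \eqref{eq:rec} gives $\psi_\lambda(x)=0$.

For equality, we must show that a nonzero homogeneous $x\in\U^-(w)$ is not killed by all the $\psi_\lambda$.
Put $T=T_{i_l}\cdots T_{i_1}$.
By Proposition~\ref{prop:braid}(1), each element
\[
T\bigl(T_{i_1}^{-1}\cdots T_{i_{k-1}}^{-1}f_{i_k}\bigr)=T_{i_l}\cdots T_{i_{k+1}}(-t_{i_k}^{-1}e_{i_k})
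\]
lies in the subalgebra $\bigoplus_\gamma t_{-\gamma}\U^+_\gamma$.
So $Tx=t_{-\gamma}y$ for some $\gamma$ and some nonzero $y\in\U^+$.
By \eqref{eq:intertwine},
\[
\psi_\lambda(x)=\tau_{i_1}\cdots\tau_{i_l}(Tx)^\top u_\lambda\simeq\tau_{i_1}\cdots\tau_{i_l}\,y^\top u_\lambda.
\]
This is nonzero for some $\lambda$, because $0\neq y^\top\in\U^-$.
\end{proof}

\subsection{A computation in rank one}
Each factor in \eqref{eq:psiF} has a limit at $q=0$.

\begin{lem}\label{lem:rankone}
The operator $e_i^{(n)}\tau_i$ preserves $\sL(\lambda)$.
For $b,b'\in\sB(\lambda)$, the coefficient of $b$ in the image of $b'$ modulo $q\sL(\lambda)$ is $1$ if
\[
b'=\eit{i}^{\max}b\quad\text{and}\quad n=\varphi_i(b)+\br{h_i,\lambda},
\]
and is $0$ otherwise.
\end{lem}
\begin{proof}
On a string \eqref{eq:string}, formula \eqref{eq:tau} gives
\[
e_i^{(n)}\tau_i(f_i^{(k)}u)=(-1)^kq_i^{k(m-k+1)}\begin{bmatrix}k+n\\ n\end{bmatrix}_if_i^{(m-k-n)}u
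\]
if $k+n\leq m$, and $0$ otherwise.
The binomial coefficient lies in $q_i^{-kn}\Z[q]$, so the scalar lies in $q_i^{k(m-k-n+1)}\Z[q]$.
It therefore vanishes at $q=0$ when $k>0$.
When $k=0$ it equals $1$, and the top of the string is sent to the member having $n$ members below it.
\end{proof}

\subsection{The image of the dual canonical basis of $V(\lambda)$}
For $b\in\sB(\infty)$, put $b_0=b$ and $b_k=\eit{i_k}^{\max}b_{k-1}$ for $1\leq k\leq l$.
We set
\[
\bd(b)=\bigl(\varphi_{i_k}(b_{k-1})\bigr)_{1\leq k\leq l},\qquad
\bn^\lambda=\bigl(\br{h_{i_k},\lambda}\bigr)_{1\leq k\leq l},\qquad
\sB_w(\lambda)=\{b\in\sB(\lambda);\ b_l=u_\infty\}.
\]
The vector $\bd(b)\in\Z^l$ does not depend on $\lambda$, and $\bd(b)+\bn^\lambda\in\Z_{\geq0}^l$ whenever $b\in\sB(\lambda)$.
The set $\sB_w(\lambda)$ is the Demazure crystal, but we need only the definition just given.

\begin{theo}\label{theo:key}
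For $\lambda\in P_+$ and $b\in\sB(\lambda)$, we have
\[
\psi_\lambda^*(\Gup_\lambda(b))=
\begin{cases}
\Bup(\bd(b)+\bn^\lambda)&\text{if } b\in\sB_w(\lambda),\\
0&\text{otherwise.}
\end{cases}
\]
\end{theo}
\begin{proof}
Let $y$ be the left hand side, so that $(y,x)$ is the coefficient of $\Glow_\lambda(b)$ in $\psi_\lambda(x)$.
Apply Lemma~\ref{lem:rankone} to the factors of \eqref{eq:psiF}, from left to right.
We find that $(y,F(\bc))\in\A_0$, and that its value at $q=0$ is $1$ if $b\in\sB_w(\lambda)$ and $\bc=\bd(b)+\bn^\lambda$, and is $0$ otherwise.
By Lemma~\ref{lem:kernel}, $y$ is a linear combination of the $F(\bc)$ of one weight.
Their Gram matrix is the identity at $q=0$, by Proposition~\ref{prop:label}.
Hence $y\in\sL(\infty)$, and its class modulo $q\sL(\infty)$ is $b_{-1}(\bd(b)+\bn^\lambda,\tw)$ in the first case and $0$ in the second.

For $b'\in\sB(\infty)$, the coefficient of $\Gup(b')$ in $y$ is $(y,\Glow(b'))$.
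It is a bar-invariant element of $\A$, since $\Glow(b')^\top u_{w\lambda}$ is a bar-invariant element of $V(\lambda)_\A$.
It also lies in $\A_0$, so it is a constant.
It thus equals its value at $q=0$, which is the coefficient of $b'$ in the class of $y$.
\end{proof}

\subsection{Compatibility of $\U^-(w,e)$ with $\mathbf{B}^{\up}$}

\begin{theo}[{\cite[\S 4.7]{Kim}}]\label{theo:basis}
For $e=\pm1$, the set $\{\Gup(b);\ b\in\sB(w,e)\}$ is a basis of $\U^-(w,e)$.
The intersections of $\U^-(w,e)$ with the lattices \eqref{eq:triple} form a balanced triple, and
\[
\U^-(w,e)\cap\U^{-,\up}_\A=\bigoplus_{b\in\sB(w,e)}\A\,\Gup(b).
\]
\end{theo}
\begin{proof}
By Lemma~\ref{lem:kernel} and Theorem~\ref{theo:key}, $\U^-(w)$ is spanned by those $\Bup(\bc)$ for which
\begin{equation}\label{eq:onto}
\bc=\bd(b)+\bn^\mu\quad\text{for some $\mu\in P_+$ and $b\in\sB_w(\mu)$}.
\end{equation}
The $F(\bc)$ form a basis of $\U^-(w)$, and $\wt F(\bc)=\wt\Bup(\bc)$.
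Counting dimensions in each weight, we see that \eqref{eq:onto} holds for \emph{every} $\bc\in\Z_{\geq0}^l$.
This proves the first assertion for $e=-1$, and $*$ gives it for $e=1$.
The others follow because $\mathbf{B}^{\up}$ is a common basis of the three lattices.
\end{proof}

\begin{rem}\label{rem:sign}
For this theorem, Proposition~\ref{prop:label} is needed only up to signs: Theorem~\ref{theo:key} then holds up to sign, and the proof above is unchanged.
That weaker form is immediate from the integrality and almost orthonormality of the PBW monomials \cite[41.1.3, 38.2.3, 14.2.2]{Lus:intro}.
\end{rem}

\section{Multiplicative properties: Quantum flag minors}\label{sec:minor}
\subsection{Products of matrix coefficients}
\subsubsection{}
For $\lambda\in P_+$, the \emph{quantum generalized minor} $\Delta_{w\lambda}\in\U^-$ is defined by $(\Delta_{w\lambda},x)=(u_{w\lambda},xu_\lambda)$ for $x\in\U^-$.
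In other words, $\Delta_{w\lambda}=\psi_\lambda^*(u_\lambda)$.
The case $b=u_\infty$ of Theorem~\ref{theo:key} reads
\begin{equation}\label{eq:minor}
\Delta_{w\lambda}=\Bup(\bn^\lambda).
\end{equation}

\subsubsection{}
We multiply matrix coefficients in the usual way (cf.\ \cite[\S 7]{LNT}).
Let $\U$ act on tensor products through
\[
e_i\mapsto e_i\otimes1+t_i\otimes e_i,\qquad f_i\mapsto f_i\otimes t_i^{-1}+1\otimes f_i,\qquad q^h\mapsto q^h\otimes q^h.
\]
For $\lambda,\mu\in P_+$, let $\Phi\colon V(\lambda+\mu)\to V(\lambda)\otimes V(\mu)$ be the $\U$-linear map sending $u_{\lambda+\mu}$ to $u_\lambda\otimes u_\mu$.
For $v\in V(\lambda)$ and $v'\in V(\mu)$, define $v\cdot v'\in V(\lambda+\mu)$ by $(v\cdot v',z)=(v\otimes v',\Phi(z))$, where the tensor product carries the product form.

\begin{lem}\label{lem:product}
(1) For weight vectors $v\in V(\lambda)$ and $v'\in V(\mu)$,
\[
\psi^*_{\lambda+\mu}(v\cdot v')=q^{(\wt v,\,\wt v'-w\mu)}\,\psi^*_\lambda(v)\,\psi^*_\mu(v').
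\]

(2) If $b\in\sB(\mu)$, then $b\in\sB(\lambda+\mu)$ and
\[
\Gup_{\lambda+\mu}(b)=u_\lambda\cdot\Gup_\mu(b)=q^{-(\lambda,\wt b)}\,\Gup_\mu(b)\cdot u_\lambda.
\]
\end{lem}
\begin{proof}
(1) The element $f_i^{(n)}$ acts as $\sum_{a+a'=n}q_i^{-aa'}f_i^{(a)}\otimes t_i^{-a}f_i^{(a')}$.
So if $u,u'$ are killed by $e_i$ and have $h_i$-weights $m,m'$, then $f_i^{(m+m')}(u\otimes u')=f_i^{(m)}u\otimes f_i^{(m')}u'$.
By induction on $l$ we get $\Phi(u_{w(\lambda+\mu)})=u_{w\lambda}\otimes u_{w\mu}$.

If $r(x)=\sum x_{(1)}\otimes x_{(2)}$ with homogeneous terms, then $x^\top$ acts as $\sum t_{-\wt x_{(2)}}x_{(1)}^\top\otimes x_{(2)}^\top$.
Indeed, this holds for $x=f_i$ and is preserved under products.
Hence
\[
\Phi(\psi_{\lambda+\mu}(x))=\sum t_{-\wt x_{(2)}}\psi_\lambda(x_{(1)})\otimes\psi_\mu(x_{(2)}).
\]
Pair this with $v\otimes v'$.
Only the terms with $-\wt x_{(2)}=\wt v'-w\mu$ contribute, and we obtain $q^{(\wt v,\wt v'-w\mu)}(\psi_\lambda^*(v)\otimes\psi_\mu^*(v'),r(x))$, as required.

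(2) Let $x\in\U^-$ be homogeneous.
The component of $x(u_\lambda\otimes u_\mu)$ in $u_\lambda\otimes V(\mu)$ is $u_\lambda\otimes xu_\mu$.
The component of $x(u_\mu\otimes u_\lambda)$ in $V(\mu)\otimes u_\lambda$ is $q^{(\lambda,\wt x)}xu_\mu\otimes u_\lambda$.
Now let $x$ run over the canonical basis.
\end{proof}

Together with Lemma~\ref{lem:kernel}, part (1) recovers the fact that $\U^-(w)$ is a subalgebra.

\subsection{Multiplication by $\Delta_{w\lambda}$}
\subsubsection{}
In Theorem~\ref{theo:key}, we now keep $b$ fixed and increase the highest weight.

\begin{theo}[{cf.\ \cite[\S 6.2, \S 6.3]{Kim}}]\label{theo:mult}
Let $\lambda\in P_+$, $\bc\in\Z_{\geq0}^l$ and $\xi=\wt\Bup(\bc)$. Then
\[
\Bup(\bc+\bn^\lambda)=q^{-(\lambda,\xi)}\,\Delta_{w\lambda}\Bup(\bc)=q^{(w\lambda,\xi)}\,\Bup(\bc)\Delta_{w\lambda}.
\]
\end{theo}
\begin{proof}
Choose $\mu$ and $b$ as in \eqref{eq:onto}.
Then $b\in\sB_w(\lambda+\mu)$ as well, and Theorem~\ref{theo:key} gives
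\[
\psi_\mu^*(\Gup_\mu(b))=\Bup(\bc),\qquad\psi^*_{\lambda+\mu}(\Gup_{\lambda+\mu}(b))=\Bup(\bc+\bn^\lambda).
\]
Apply $\psi^*_{\lambda+\mu}$ to Lemma~\ref{lem:product}(2) and use Lemma~\ref{lem:product}(1).
The vector $\Gup_\mu(b)$ has weight $\mu+\wt b=w\mu-\xi$, so the two exponents of $q$ are $-(\lambda,\xi)$ and
\[
-(\lambda,\wt b)+(\mu+\wt b,\lambda-w\lambda)=(\mu,\lambda)-(w\mu-\xi,w\lambda)=(w\lambda,\xi).\qedhere
\]
\end{proof}

\subsubsection{}
The \emph{quantum flag minors} of $\tw$ are $\Delta_{\tw,k}=\Delta_{s_{i_1}\cdots s_{i_k}\varpi_{i_k}}$ for $1\leq k\leq l$.
Let $\bn_k\in\Z_{\geq0}^l$ be the indicator vector of $\{j\leq k;\ i_j=i_k\}$.
As in \cite{Cal:adapted, Kim}, we treat these minors by passing to initial segments of $\tw$.

\begin{theo}[{\cite[\S 6.3]{Kim}}]\label{theo:seed}
The $\Delta_{\tw,k}$ pairwise $q$-commute and are strongly compatible: for all $m_1,\dots,m_l\geq0$,
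\[
\Delta_{\tw,1}^{m_1}\cdots\Delta_{\tw,l}^{m_l}\simeq\Bup(m_1\bn_1+\dots+m_l\bn_l).
\]
\end{theo}
\begin{proof}
The PBW monomials of $(i_1,\dots,i_k)$ are the $F(\bc)$ with $c_j=0$ for $j>k$.
For such $\bc$, Theorem~\ref{theo:mult}, applied to $(i_1,\dots,i_k)$ and $\varpi_{i_k}$, gives
\[
\Delta_{\tw,k}\Bup(\bc)\simeq\Bup(\bc+\bn_k)\simeq\Bup(\bc)\Delta_{\tw,k}.
\]
Starting from $\Bup(0)=1$ and multiplying by the minors in increasing order of $k$, we get the formula.
Taking $\bc=\bn_j$ with $j\leq k$, we get the $q$-commutativity.
\end{proof}

\subsection{Factorization and the $q$-center}
\subsubsection{}
Let $J=\{i_1,\dots,i_l\}$.
For $\bc\in\Z_{\geq0}^l$ and $i\in J$, put $c^{(i)}=\min\{c_k;\ i_k=i\}$.
One calls $\bc$ \emph{interval-free} when all $c^{(i)}$ vanish.
Put $\lambda(\bc)=\sum_{i\in J}c^{(i)}\varpi_i$.
Then $\bc^\circ=\bc-\bn^{\lambda(\bc)}$ lies in $\Z_{\geq0}^l$ and is interval-free.
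Theorem~\ref{theo:mult} for $\bc^\circ$ and $\lambda(\bc)$ is the following statement.

\begin{theo}[{\cite[\S 6.3]{Kim}}]\label{theo:factor}
For every $\bc\in\Z_{\geq0}^l$, we have $\Bup(\bc)\simeq\Bup(\bc^\circ)\,\Delta_{w\lambda(\bc)}$.
\end{theo}

\subsubsection{}
Call a homogeneous $z\in\U^-(w)$ \emph{$q$-central} if $zx\simeq xz$ for all homogeneous $x\in\U^-(w)$.
The \emph{$q$-center} is the span of such elements.
By Theorems~\ref{theo:basis} and~\ref{theo:mult}, the element $z=\Delta_{w\lambda}$, of weight $w\lambda-\lambda$, satisfies
\begin{equation}\label{eq:central}
zx=q^{(2\lambda+\wt z,\,\wt x)}xz\qquad\text{for all homogeneous }x\in\U^-(w).
\end{equation}
So it is $q$-central.
This completes the proof of (1)--(3) in the form in which they are established in the body of \cite{Kim}.
The introduction there also states that the minors generate the $q$-center, and we add a proof of this.
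For $\g$ of finite type, compare the classification of normal elements in \cite[\S 6]{Yak:spec}.

\begin{theo}\label{theo:center}
Every $q$-central element is a scalar multiple of some $\Delta_{w\lambda}$.
Hence the $q$-center is the algebra generated by the flag minors $\Delta_{w\varpi_i}$ $(i\in J)$.
\end{theo}
\begin{proof}
Let $z\neq0$ be $q$-central.
The algebra $\U^-$ is a domain, as it specializes at $q=1$ to an enveloping algebra.
So $zx=\theta(x)z$ defines an algebra endomorphism $\theta$ of $\U^-(w)$.
Every nonzero homogeneous element is an eigenvector of $\theta$.
Hence $\theta$ acts on each weight space by a power of $q$, whose exponent is additive in the weight.
It follows that \eqref{eq:central} holds for some $\lambda\in\sum_{i\in J}\Q\varpi_i$.

We claim, for any $\lambda\in\mathfrak{h}^*$ and any nonzero homogeneous solution $z\in\U^-(w)$ of \eqref{eq:central}, that the lexicographically largest $\bc$ occurring in the PBW expansion of $z$ is $\bn^\lambda$.
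We use induction on $l$, the case $l=0$ being trivial.
Put $i=i_1$ and write $z=\sum_{m\leq n}y_mf_i^m$ with $y_m\in T_i^{-1}\U^-(w')\subset K_i$ and $y_n\neq0$.
By \eqref{eq:leibniz},
\[
f_iy\in q^{(\wt y,\alpha_i)}yf_i+K_i\qquad\text{for homogeneous }y\in K_i.
\]
Take $x=f_i$ in \eqref{eq:central} and compare the coefficients of $f_i^{n+1}$.
This gives $(2\lambda+\wt z,\alpha_i)=(\wt z+n\alpha_i,\alpha_i)$, that is, $n=\br{h_i,\lambda}$.
Next take $x\in T_i^{-1}\U^-(w')$ and compare the coefficients of $f_i^n$.
This gives
\[
y_nx=q^{(2\lambda+\wt z-n\alpha_i,\,\wt x)}xy_n=q^{(2s_i\lambda+\wt y_n,\,\wt x)}xy_n.
\]
So $T_iy_n$ satisfies \eqref{eq:central} for $w'$ and the same $\lambda$, and the claim follows.

For our $z$ and $\lambda$, the claim shows that $\bn^\lambda\in\Z_{\geq0}^l$, so $\lambda\in P_+$.
By \eqref{eq:minor}, it also shows that $\wt z=\wt\Delta_{w\lambda}$.
The solutions of \eqref{eq:central} of this weight form a vector space, on which the coefficient of $F(\bn^\lambda)$ is an injective linear form.
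Hence $z$ is proportional to $\Delta_{w\lambda}$.
Finally, Theorem~\ref{theo:mult} gives $\Delta_{w\lambda}\simeq\prod_{i\in J}\Delta_{w\varpi_i}^{\br{h_i,\lambda}}$, and $\Delta_{w\varpi_i}=\Delta_{\tw,k}$ for the last $k$ with $i_k=i$.
\end{proof}

\end{document}
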